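\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\rk}{rank}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}

\title{Adelic approximation on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\footnotetext{MSC~$2020$: 11J13, 11R56, 14M15, 20G30.}

\begin{abstract}
Let $G$ be an absolutely almost simple group over a number field $K$, let $P$ be a maximal parabolic $K$-subgroup and let $v$ be a place of $K$. We prove that Dirichlet's approximation theorem holds on $(G/P)(K_v)$, with the optimal exponent and a constant independent of the point, if and only if $G$ has the same rank over $K$ and over $K_v$. This unifies theorems on spheres, quadrics and Grassmannians, and it applies to symmetric matrices, to orthogonal groups and to the exceptional varieties. When the ranks agree, we also obtain an explicit Dirichlet exponent for every flag variety and every height. When they differ, even the expected exponent can fail. The proofs rely on adelic reduction theory and on the Bruhat decomposition.
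\end{abstract}

\maketitle

\section{Introduction}

By Dirichlet's theorem, every irrational point $x$ of $\mathbb{P}^n(\R)$ lies within $C\,H(r)^{-1-1/n}$ of infinitely many rational points $r$, where $H$ is the height and $C$ depends only on $n$. The exponent is the one predicted by counting rational points. The problem of intrinsic approximation is to find the other varieties on which the predicted exponent is reached at \emph{every} point.

Kleinbock and Merrill \cite{km} showed that spheres have this property, with exponent $1$, and Gaudron \cite{ga} gave an explicit adelic form of their result. Fishman, Kleinbock, Merrill and Simmons \cite{fkms} treated all quadrics with a rational point. They found that the constant can be chosen independent of $x$ exactly when the quadratic form has the same Witt index over $\Q$ and over $\R$. De Saxc\'e \cite{sa2} obtained the optimal exponent on Grassmannians, which solved a problem raised by Schmidt \cite{sc} in 1967. All these varieties are flag varieties $G/P$. For a general flag variety, de Saxc\'e \cite{sa1} determined the exponent of \emph{almost every} real point. To our knowledge, an optimal statement for every point was available in higher rank only for the families just listed.

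In this article we decide, for all flag varieties attached to maximal parabolic subgroups, whether Dirichlet's theorem holds. We begin with a concrete case. For a rational $n\times n$ matrix $R$, let $\Sigma(R)$ be the index of $\{y\in\Z^n\,;\ Ry\in\Z^n\}$ in $\Z^n$. This is the matrix analogue of a denominator.

\begin{theo}\label{thm1}
For each $n\ge2$ there is a constant $C$ with the following property. Let $A$ be a real symmetric (resp.\ orthogonal) $n\times n$ matrix which is not rational. Then infinitely many rational symmetric (resp.\ orthogonal) matrices $R$ satisfy
\[\Vert A-R\Vert\le C\,\Sigma(R)^{-2/n}.\]
In both cases there is a matrix $A$ for which $\Vert A-R\Vert\,\Sigma(R)^{2/n}$ is bounded away from $0$.
\end{theo}

A related Dirichlet problem for symmetric matrices, stated in terms of Lagrangian frames, is studied in \cite{ki}.

Now let $K$ be a number field, $v$ a place of $K$, and $X=G/P$ a flag variety over $K$ with $P$ maximal. It carries a height $H$ and, at $v$, a natural quasi-distance $d$. At a real place, $d$ is equivalent to the Carnot--Carath\'eodory distance, and it is the ordinary distance if the unipotent radical of $P$ is abelian. The height is attached to a weight $\chi$ and the distance to a fundamental coweight $Y$ (see \S~\ref{sec:not}). Put $\beta=1/\ps{\chi}{Y}$. For $K=\Q$ and $v=\infty$, this is the almost sure exponent of \cite{sa1}.

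\begin{theo}\label{thm2}
Let $G$ be absolutely almost simple over $K$ and let $P$ be a maximal parabolic $K$-subgroup. The following assertions are equivalent.
\begin{enumerate}
\item[(a)] There is a constant $C$ such that, for every $x\in X(K_v)\setminus X(K)$, infinitely many $r\in X(K)$ satisfy $d(x,r)\le C\,H(r)^{-\beta}$.
\item[(b)] $\rk_KG=\rk_{K_v}G$.
\end{enumerate}
Whatever the ranks, there is $x\in X(K_v)$ with $\inf_{r\in X(K)}d(x,r)H(r)^{\beta}>0$.
\end{theo}

Condition (b) holds at every place when $G$ is split. Over $\R$, with Pl\"ucker heights, we have $\beta=n/j(n-j)$ for $j$-planes in $\R^n$ and $\beta=2/n$ for Lagrangian subspaces of $\R^{2n}$. For the minuscule varieties of the split groups $E_6$ and $E_7$ in their minimal embeddings, $\beta=3/4$ and $\beta=2/3$. On a quadric the exponent $\beta$ is reached at every point even if (b) fails \cite{fkms}. We shall see that this is no longer true on the projective plane over an indefinite quaternion algebra.

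The proof follows the orbit of $x$ under a diagonal flow. Reduction theory turns this orbit into a path $c(t)$ in a Weyl chamber. This dictionary is due to de Saxc\'e \cite{sa1}, and the idea of reading good approximations from the motion of $c(t)$ comes from his work on Grassmannians \cite{sa2}. Under (b) we construct, for each $t$, a rational point within $O(e^{-t})$ of $x$ whose logarithmic height is at most
\[t/\beta-\mathrm{const}\cdot\tfrac{d}{dt}|c(t)|^2\]
up to an error that is bounded on average. Since $|c(t)|^2$ is non-negative, (a) follows by integration. When (b) fails, we build badly approximated points from tori in Levi subgroups, with the help of Tits' classification. Unlike those of \cite{ga}, our constants are not explicit.

\section{Adelic statements}

\subsection{}\label{sec:not}
Let $\A$ be the ad\`ele ring of $K$ and $\A^v$ the ring of ad\`eles away from $v$. Absolute values are normalized so that the product formula holds. Let $G$ be a connected semisimple $K$-group. We may and do assume that it is simply connected. We use the structure theory of \cite{bt}.

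Fix a maximal $K$-split torus $S$ and a minimal parabolic $K$-subgroup $B\supset S$, with unipotent radical $N$. Let $\Phi$ be the relative root system and $\alpha_1,\dots,\alpha_n$ its simple roots. Let $W$ be the Weyl group, with representatives chosen in $G(K)$, and $w_0$ its longest element. The Killing form identifies $\fa=X_*(S)\otimes\R$ with its dual. We write $\ps{\cdot}{\cdot}$ and $|\cdot|$ for the scalar product and the norm, and we define $\varpi_i\in\fa$ by $\ps{\varpi_i}{\alpha_j}=\delta_{ij}$. For $s\in S(\A)$, the vector $c_s\in\fa$ is defined by $\log|\mu(s)|=-\ps{\mu}{c_s}$ for all characters $\mu$ of $S$.

Let $P\supset B$ be a proper parabolic $K$-subgroup, not necessarily maximal. Let $X=G/P$, with base point $x_0$. Let $\fa_P^+=\sum\Q_{>0}\varpi_i$, the sum being over the $i$ such that $\alpha_i$ is not a root of the Levi factor of $P$. Fix $\chi,Y\in\fa_P^+$.

\emph{Heights.} For some integer $m\ge1$ there are an irreducible $K$-representation $V$ of $G$ and a vector $e\in V(K)$ such that $Ke$ has stabilizer $P$ and $S$ acts on it by $m\chi$ \cite[\S~12]{bt}. By a \emph{weight} of $V$ we mean an eigencharacter divided by $m$. Each $r\in X(K)$ is represented by a vector $\hat r\in V(K)$. We use the sup norms in a $K$-basis of eigenvectors of $S$. For $g\in G(\A)$, put
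\[h_\chi(g,r)=\frac1m\sum_{v'}\log\Vert g_{v'}\hat r\Vert_{v'}\qquad\text{and}\qquad H_\chi(r)=\exp h_\chi(1,r).\]
If $\gamma\in G(K)$ and $\kappa$ stays in a compact subset of $G(\A)$, then
\[h_\chi(\kappa g\gamma,r)=h_\chi(g,\gamma r)+O(1).\]
For $s\in S(\A)$ and $w\in W$, the product formula gives $h_\chi(s,wx_0)=-\ps{w\chi}{c_s}+O(1)$ and
\begin{equation}\label{eq:pf}
h_\chi(s,r)\ge-\ps{\mu}{c_s}\quad\text{for every weight $\mu$ occurring in $\hat r$.}
\end{equation}

\emph{Distances.} Let $U$ and $U^-$ be the unipotent radicals of $P$ and of the opposite subgroup $P^-$. Write $u\in U^-(K_v)$ as $\exp\sum_{\sigma>0}Z_\sigma$, where $Z_\sigma$ lies in the sum of the root spaces of the $-\alpha$ with $\ps{\alpha}{Y}=\sigma$. Put $|u|=\max_\sigma\Vert Z_\sigma\Vert_v^{1/\sigma}$. For each $x\in X(K_v)$ choose $k_x$ in a fixed compact subset of $G(K_v)$, with $x=k_xx_0$. We set $d_Y(x,r)=|u|$ if $r=k_xux_0$ with $u\in U^-(K_v)$, and $d_Y(x,r)=+\infty$ if there is no such $u$. Near the diagonal, other choices change $d_Y$ by a bounded factor.

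In Theorem~\ref{thm2} we have $\fa_P^+=\Q_{>0}\varpi_j$ for some $j$, and we take $Y=\varpi_j$, $d=d_Y$ and $H=H_\chi$.

\subsection{Main statements}
For $x\in X(K_v)$ and $t\in\R$, let
\[M_x(t)=\min\{H_\chi(r)\,;\ r\in X(K),\ d_Y(x,r)\le e^{-t}\}.\]
This is finite, since $X(K)$ is dense in $X(K_v)$. Our first statement is uniform both in the point and in the range of scales.

\begin{theo}\label{thm3}
Assume that $\rk_KG=\rk_{K_v}G$.
\begin{enumerate}
\item[(i)] If $\chi$ is proportional to $Y$, there is a constant $C$ such that, for all $x\in X(K_v)$ and $T\ge1$,
\[\frac1T\int_0^T\bigl(\log M_x(t)-t\ps{\chi}{Y}\bigr)\,dt\le C.\]
\item[(ii)] For arbitrary $\chi$ and $Y$, every $x\in X(K_v)$ satisfies
\[\liminf_{t\to+\infty}\frac{\log M_x(t)}{t}\le\frac{\ps{\chi}{Y}+|\chi|\,|Y|}{2}.\]
\end{enumerate}
\end{theo}

Thus $2/(\ps{\chi}{Y}+|\chi|\,|Y|)$ is a Dirichlet exponent, up to an arbitrarily small loss, for any height and any of the distances $d_Y$. The next statement needs no assumption on ranks. It shows that (i) is optimal, and that (ii) is optimal in a second family of cases.

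\begin{theo}\label{thm4}
There is $x\in X(K_v)$ such that $\log M_x(t)\ge t\ps{\chi}{Y}-O(1)$ for $t\ge0$. If $\chi$ is proportional to $-w_0Y$, there is $x\in X(K_v)$ such that
\[\log M_x(t)\ge t\,\frac{\ps{\chi}{Y}+|\chi|\,|Y|}{2}-O(1)\qquad(t\ge0).\]
\end{theo}

\begin{theo}\label{thm5}
Assume that $G$ is absolutely almost simple, that $\fa_P^+=\Q_{>0}\varpi_j$, and that $\rk_KG<\rk_{K_v}G$. Then, for every real number $L$, there is $x\in X(K_v)$ such that
\[\log M_x(t)\ge t\ps{\chi}{Y}+L\qquad\text{for all large $t$.}\]
If moreover $\Phi$ is of type $A_n$ and $2j\ne n+1$, there is $x\in X(K_v)$ such that $\liminf_{t\to+\infty}t^{-1}\log M_x(t)>\ps{\chi}{Y}$.
\end{theo}

Theorem~\ref{thm2} follows from these three results. Under (b), Theorem~\ref{thm3}(i) provides arbitrarily large $t$ with $\log M_x(t)\le t/\beta+C+1$. The corresponding points $r$ tend to $x$ and satisfy
\[d(x,r)\le e^{-t}\le e^{\beta(C+1)}H(r)^{-\beta}.\]
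In the other direction, suppose that $\log M_x(t)\ge t/\beta+L$ for large $t$. Then $x\notin X(K)$, and $d(x,r)\ge e^{\beta L}H(r)^{-\beta}$ for all $r$ close enough to $x$. By Northcott's theorem, any infinite set of solutions in (a) tends to $x$. So Theorem~\ref{thm5} excludes (a) when (b) fails, and Theorem~\ref{thm4} gives the last assertion.

\section{Proof of Theorem~\ref{thm3}}

In this section, constants never depend on $x$ or $t$. The hypothesis on ranks is used only from \S~\ref{sec:point} on.

\subsection{The diagonal flow}
Take a cocharacter of $S$ which is a positive multiple of $Y$, and evaluate it at an element of $K_v^\times$ of absolute value less than $1$. We obtain $a\in S(K_v)\subset S(\A)$ with $c_a=\tau_0Y$ and $\tau_0>0$. For $t\in\R$, put
\[a_t=a^{\lfloor t/\tau_0\rfloor}\qquad\text{and}\qquad g_t=a_tk_x^{-1}.\]
We have $|a_tua_t^{-1}|\asymp e^t|u|$ for $u\in U^-(K_v)$. For $t\ge0$, conjugation by $a_t$ keeps bounded subsets of $P(K_v)$ uniformly bounded. The same holds for $a_t^{-1}$ and $P^-(K_v)$.

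\begin{lemma}\label{lem:dict}
Let $t\ge0$ and $r\in X(K)$. If $g_tr=ux_0$ with $u\in U^-(K_v)$ and $|u|\le R$, then $d_Y(x,r)\asymp e^{-t}|u|$ and
\[\log H_\chi(r)=t\ps{\chi}{Y}+h_\chi(g_t,r)+O_R(1).\]
\end{lemma}

\begin{proof}
At the place $v$ we have $g_t\hat r=\xi ue$ with $\xi\in K_v^\times$. Hence $k_x^{-1}\hat r=\xi\,(a_t^{-1}ua_t)\,a_t^{-1}e$, which gives the distance. The two vectors have norms $\asymp|\xi|_v$ and $\asymp|\xi|_v\,e^{mt\ps{\chi}{Y}}$. The other places contribute equally to both heights.
\end{proof}

\subsection{The path in the Weyl chamber}
We use adelic reduction theory \cite{go} in the following form. There are a compact set $\mathcal K\subset G(\A)$ and a constant $C_0$ such that every element of $G(\A)$ can be written $\kappa s\gamma$, with $\kappa\in\mathcal K$, $\gamma\in G(K)$ and $s\in\mathcal S$. Here $\mathcal S$ is the set of $s\in S(\A)$ which are trivial at the finite places and satisfy $|\alpha_i(s_{v'})|_{v'}\le C_0$ for all $i$ and all archimedean $v'$. In particular $\ps{\alpha_i}{c_s}\ge-O(1)$ on $\mathcal S$.

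Let $X_i$ be the flag variety attached to $\varpi_i$, with base point $x_i$. Denote by $V_i$, $e_i$, $m_i$ and $h_i$ the corresponding objects of \S~\ref{sec:not}. For $y\in X_i(K)$, decompose $k_x^{-1}\hat y=\sum_\mu\xi_\mu$ in $V_i(K_v)$ according to the weights, and put
\[\psi_y(t)=\min_{\xi_\mu\ne0}\Bigl(t\ps{\mu}{Y}-\frac1{m_i}\log\Vert\xi_\mu\Vert_v\Bigr)-\frac1{m_i}\sum_{v'\ne v}\log\Vert\hat y\Vert_{v'}.\]
Then $\psi_y(t)=-h_i(g_t,y)+O(1)$ for all $t\in\R$. The function $\psi_y$ is concave and piecewise affine. Its slopes lie in the finite set $\Sigma_i$ of numbers $\ps{\mu}{Y}$, where $\mu$ is a weight of $V_i$. So it has fewer than $\#\Sigma_i$ break points.

By Northcott's theorem, $\varphi_i(t)=\max_y\psi_y(t)$ exists. Define $c(t)\in\fa$ and $\lambda_i(t)\in\R$ by
\[\ps{\varpi_i}{c(t)}=\varphi_i(t)\qquad\text{and}\qquad\lambda_i(t)=\ps{\alpha_i}{c(t)}.\]
Thus $c(t)=\sum_i\lambda_i(t)\varpi_i$. The path $c$ is Lipschitz, uniformly in $x$, and $c(0)=O(1)$.

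\begin{lemma}\label{lem:red}
Write $g_t=\kappa s\gamma$ as above. Then $c(t)=c_s+O(1)$, and in particular $\lambda_i(t)\ge-O(1)$. Moreover there is a constant $\Lambda$ such that, if $\lambda_i(t)>\Lambda$ and $y=\gamma^{-1}x_i$, then $\psi_{y'}(t)\le\psi_y(t)-1$ for all $y'\ne y$.
\end{lemma}

\begin{proof}
We have $\psi_{y'}(t)=-h_i(s,\gamma y')+O(1)$. For $y'=y$ this equals $\ps{\varpi_i}{c_s}+O(1)$. For $y'\ne y$, the vector $\gamma\hat y'$ involves a weight $\varpi_i-m_i^{-1}\sum_ln_l\alpha_l$, where the $n_l\ge0$ are bounded integers and $n_i\ge1$. Then \eqref{eq:pf} yields
\[\psi_{y'}(t)\le\ps{\varpi_i}{c_s}-m_i^{-1}\ps{\alpha_i}{c_s}+O(1).\]
Both assertions follow.
\end{proof}

We enlarge $\Lambda$ so that $\Lambda>|\lambda_i(0)|$ for all $i$ and $x$.

\subsection{The rational point}\label{sec:point}
The next lemma is the core of the argument. A single element of $W$ governs both the height of an approximation and the motion of $c$.

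\begin{lemma}\label{lem:key}
Assume that $\rk_KG=\rk_{K_v}G$. There are constants $R$ and $C$ with the following property. For every $x$ and $t$, write $g_t=\kappa s\gamma$ as above. Then there are $w\in W$ and $r\in X(K)$ such that:
\begin{enumerate}
\item $g_tr=ux_0$ with $u\in U^-(K_v)$ and $|u|\le R$;
\item $h_\chi(g_t,r)\le-\ps{w\chi}{c(t)}+C$;
\item for each $i$ and all $\tau\in\R$, the point $y=\gamma^{-1}x_i$ satisfies
\[\psi_y(t+\tau)\le\psi_y(t)+\tau\ps{\varpi_i}{wY}+C.\]
\end{enumerate}
\end{lemma}

\begin{proof}
By hypothesis, $B$ is still minimal over $K_v$, and $W$ is also the relative Weyl group over $K_v$. Let $B^-$ be the opposite of $B$. By the Bruhat decomposition, for each $\kappa_0\in G(K_v)$ there are $w\in W$ and $\eta\in N(K_v)$ such that $b=\kappa_0\eta w$ belongs to $B^-(K_v)$. Then $\kappa_0\eta wx_0\in U^-(K_v)x_0$. Also $\kappa_0e_i=bw^{-1}e_i$ has a non-zero component of weight $w^{-1}\varpi_i$, for each $i$.

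These conditions are open in $(\kappa_0,\eta)$, and the projection of $\mathcal K$ to $G(K_v)$ is compact. Hence there are $R$, $\varepsilon>0$, a finite set $\mathcal F\subset N(K_v)$ and a compact neighbourhood $\mathcal N_1$ of $1$ in $N(K_v)$ as follows. For each $\kappa\in\mathcal K$ there are $w\in W$ and $\eta\in\mathcal F$ such that
\begin{gather}
\kappa_v\,\eta\,\mathcal N_1\,wx_0\subset\{ux_0\,;\ |u|\le R\},\label{eq:cell}\\
\text{the component of weight $w^{-1}\varpi_i$ of $\kappa_ve_i$ has norm at least $\varepsilon$, for all $i$.}\label{eq:comp}
\end{gather}

The operators $\mathrm{Ad}(s_{v'})$, for $s\in\mathcal S$, are uniformly bounded on the Lie algebra of $N$. So there is a neighbourhood $\mathcal N_2$ of $1$ in $N(K_v)$ with $s_v\mathcal N_2s_v^{-1}\subset\mathcal N_1$ for all $s\in\mathcal S$. Now $N(K)$ is dense in $N(K_v)$ and $N(\A)/N(K)$ is compact. Therefore
\[N(\A)=(\mathcal N_2\times\mathcal N^v)\,N(K)\]
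for some compact set $\mathcal N^v\subset N(\A^v)$.

Given $g_t=\kappa s\gamma$, choose $w$ and $\eta$ as above. Write $s^{-1}\eta^{-1}s=\omega\nu^{-1}$ with $\omega\in\mathcal N_2\times\mathcal N^v$ and $\nu\in N(K)$. Then $s\nu s^{-1}=\eta\cdot s\omega s^{-1}$ lies in a fixed compact subset of $N(\A)$, and its component at $v$ lies in $\eta\mathcal N_1$.

Put $r=\gamma^{-1}\nu wx_0$. We have
\[g_t\,\gamma^{-1}\nu w=\kappa\,(s\nu s^{-1})\,s\,w,\]
and $s$ fixes $wx_0$. So (1) follows from \eqref{eq:cell}. The same identity gives
\[h_\chi(g_t,r)=h_\chi(s,wx_0)+O(1)=-\ps{w\chi}{c_s}+O(1),\]
and (2) follows from Lemma~\ref{lem:red}.

Finally, take $\hat y=\gamma^{-1}e_i$. Then $g_t\hat y=\kappa se_i$ is an idelic multiple of $\kappa e_i$. By \eqref{eq:comp},
\[h_i(a_\tau g_t,y)\ge-\ps{\varpi_i}{c_s}-\tau\ps{w^{-1}\varpi_i}{Y}-O(1)\qquad(\tau\in\R).\]
The left side is $-\psi_y(t+\tau)+O(1)$, and $\ps{\varpi_i}{c_s}=\psi_y(t)+O(1)$. This proves (3).
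\end{proof}

\subsection{The speed of the path}
For each $t\ge0$, let $w_t$ be an element given by Lemma~\ref{lem:key}.

\begin{lemma}\label{lem:speed}
There is a measurable function $E\ge0$ such that $\int_0^TE(t)\,dt\ll T$ for all $T>0$ and, for almost all $t\ge0$,
\[\bigl|\ps{w_tY}{c(t)}-\ps{c'(t)}{c(t)}\bigr|\le E(t).\]
\end{lemma}

\begin{proof}
The difference is
\[\sum_i\lambda_i(t)\bigl(\ps{\varpi_i}{w_tY}-\varphi_i'(t)\bigr).\]
The second factors are bounded, so the $i$th term is $O(1)$ when $\lambda_i(t)\le\Lambda$.

Let $J$ be a connected component of $\{t>0\,;\ \lambda_i(t)>\Lambda\}$. By Lemma~\ref{lem:red} and the uniform Lipschitz bound, the point $y$ which realizes $\varphi_i(t)$ is locally constant on $J$, hence constant. So $\varphi_i=\psi_y$ on $J$, and $y$ is the point of Lemma~\ref{lem:key}(3).

Choose a constant $\ell$ such that $C/\ell$ is smaller than every difference between distinct elements of $\Sigma_i$. Let $J'$ be the set of $t\in J$ within distance $\ell$ of a break point of $\psi_y$. Its measure is $O(1)$. For $t\in J\setminus J'$, Lemma~\ref{lem:key}(3) with $\tau=\pm\ell$ gives
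\[|\varphi_i'(t)-\ps{\varpi_i}{w_tY}|\le C/\ell.\]
Both numbers belong to $\Sigma_i$, so they are equal and the $i$th term vanishes.

Let $E_i$ be equal to $\lambda_i$ on the union of the sets $J'$, and to $0$ elsewhere. At the left end of $J$ we have $\lambda_i=\Lambda$. So if $J\cap[0,T]$ has length $l$, then
\[\int_{J\cap[0,T]}E_i(t)\,dt\ll\min(l,1)\,(1+l)\ll l.\]
Summing over $J$ gives $\int_0^TE_i\ll T$. A constant multiple of $1+\sum_iE_i$ is therefore a suitable $E$.
\end{proof}

\subsection{Conclusion}
By Lemmas~\ref{lem:dict} and~\ref{lem:key}, there is a constant $t_0\ge0$ such that
\begin{equation}\label{eq:main}
\log M_x(t-t_0)\le t\ps{\chi}{Y}-\ps{w_t\chi}{c(t)}+O(1)\qquad(t\ge0).
\end{equation}
Put $D(t)=|c(t)|$ and $\rho=|Y|/|\chi|$. Then $D(t)\ll1+t$, and $\ps{c'}{c}=(D^2/2)'$ almost everywhere.

If $\rho\chi=Y$, then \eqref{eq:main} and Lemma~\ref{lem:speed} give, for almost all $t$,
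\[\log M_x(t-t_0)-t\ps{\chi}{Y}\le-\rho^{-1}(D^2/2)'(t)+\rho^{-1}E(t)+O(1).\]
We integrate from $t_0$ to $t_0+T$. The first term on the right contributes at most $D(t_0)^2/2\rho=O(1)$, and the others contribute $O(T+1)$. This proves (i).

In general put $\delta=|\rho\chi-Y|$, so that $\delta^2/4=\rho\,(|\chi|\,|Y|-\ps{\chi}{Y})/2$. Suppose that (ii) fails at $x$. By \eqref{eq:main}, there is $\varepsilon>0$ such that $\rho\ps{w_t\chi}{c(t)}\le-(\delta^2/4+\varepsilon)t$ for all $t$ beyond some $t_1\ge1$. Since $\rho\ps{w_t\chi}{c}\ge\ps{w_tY}{c}-\delta D$, Lemma~\ref{lem:speed} gives
\[(D^2/2)'-\delta D+(\delta^2/4+\varepsilon)t\le E\qquad\text{for almost all $t\ge t_1$.}\]
We divide by $t^2$ and integrate the first term by parts. The boundary term $D^2/2t^2$ is bounded and $\int_1^\infty E(t)t^{-2}\,dt$ converges. Hence
\[\int_{t_1}^T\Bigl(\Bigl(\frac{D(t)}t-\frac\delta2\Bigr)^2+\varepsilon\Bigr)\frac{dt}t\]
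stays bounded as $T\to+\infty$, which is absurd.\qed

\section{Lower bounds}

\subsection{Preparatory statement}
Let $S_v\supset S$ be a maximal $K_v$-split torus, with vector space $\fa_v\supset\fa$, root system $\Phi_v$ and Weyl group $W_v$. Restriction of characters corresponds to orthogonal projection. The elements of $\Phi$ are the non-zero projections of those of $\Phi_v$. Each element of $W$ is induced by an element of $W_v$ preserving $\fa$, and the $K$-characters of $Z_G(S)$ lie in $\fa$ (see \cite[\S\S~5--6]{bt}).

A \emph{flat} is a subspace $\fb\subset\fa$ which is an intersection of root hyperplanes. We allow $\fb=\{0\}$ and $\fb=\fa$. We write $p_\fb$ for the orthogonal projection of $\fa_v$ onto $\fb$.

\begin{lemma}\label{lem:low}
Let $\fb$ be a flat and $w\in W_v$. For $c\in\fb$, put
\[f(c)=\max\{\ps{w'\chi}{c}\,;\ w'\in W,\ \ps{w'\chi}{c}\le\ps{w\chi}{c}\}.\]
There is a constant $C$ with the following properties.
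\begin{enumerate}
\item[(i)] There is $x\in X(K_v)$ such that
\[\log M_x(t)\ge t\ps{\chi}{Y}-t\,f(p_\fb(wY))-C\qquad\text{for all $t\ge0$.}\]
\item[(ii)] Suppose that $G$ is absolutely almost simple and that $p_\fb(wY)=0$. Then, for every $c\in\fb$, there is $x\in X(K_v)$ such that
\[\log M_x(t)\ge t\ps{\chi}{Y}-f(c)-C\qquad\text{for all large $t$.}\]
\end{enumerate}
\end{lemma}

The proof will show that the set defining $f$ is not empty.

\begin{proof}
Let $S_\fb\subset S$ be the subtorus corresponding to $\fb$, and let $\mathsf L$ be its centralizer. We choose a maximal $K$-torus $\mathsf T$ of $\mathsf L$ with two properties:
\begin{itemize}
\item its maximal $K$-split subtorus is $S_\fb$;
\item it contains $lS_vl^{-1}$ for some $l\in\mathsf L(K_v)$.
\end{itemize}
Such a torus exists. Indeed, the conjugacy class of a maximal torus can be prescribed at finitely many places \cite[\S~7.1, Corollary~3]{pr}, and at an auxiliary finite place it can be taken anisotropic modulo the centre \cite[Theorem~6.21]{pr}.

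Put $k=lw\in G(K_v)$, so that $ka_tk^{-1}\in\mathsf T(K_v)$. Given $c_0\in\fb$, choose $\sigma\in S_\fb(\A)$ with $c_\sigma=c_0$, and put $g=k^{-1}\sigma$. We claim that, for $t\in\R$ and $r\in X(K)$,
\begin{equation}\label{eq:claim}
(a_tg)_v\,r\in U^-(K_v)x_0\quad\Longrightarrow\quad h_\chi(a_tg,r)\ge-f\bigl(c_0+t\,p_\fb(wY)\bigr)-O(1),
\end{equation}
with a constant independent of $c_0$.

Put $c=c_0+t\,p_\fb(wY)$ and choose $s\in S_\fb(\A)$ with $c_s=c$. Up to finite index, the $K$-characters of $\mathsf T$ are those of $\mathsf L$. So their modules at $ka_tk^{-1}\sigma s^{-1}$ are bounded above and below. The norm one part of $\mathsf T(\A)/\mathsf T(K)$ is compact. Hence $ka_tk^{-1}\sigma=\kappa s\gamma$, with $\gamma\in\mathsf T(K)$ and $\kappa$ in a fixed compact set, and
\[h_\chi(a_tg,r)=h_\chi(s,\gamma r)+O(1).\]
Apply the Bruhat decomposition over $K$ to $\gamma r$, using a minimal parabolic subgroup containing $S$ whose roots are non-negative on $c$. We obtain $w'\in W$ such that the weight $w'\chi$ occurs in $\gamma\hat r$ and every weight $\mu$ occurring there satisfies $\ps{\mu}{c}\ge\ps{w'\chi}{c}$. By \eqref{eq:pf}, $h_\chi(s,\gamma r)\ge-\ps{w'\chi}{c}$.

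By the hypothesis of \eqref{eq:claim}, the vector $(a_tg)_v\hat r=w^{-1}l^{-1}(ka_tk^{-1})\sigma_v\hat r$ has a non-zero component of $S_v$-weight $\chi$. Elements of $\mathsf L$ preserve the eigenspaces of $S_\fb$. So $\gamma\hat r$ has a non-zero component of $S_\fb$-weight $p_\fb(w\chi)$. Therefore $\ps{w'\chi}{c}\le\ps{w\chi}{c}$, which proves \eqref{eq:claim}.

We now pass from $g$ to a point $x$. Suppose that, for some $x$, some $t_1\ge0$ and some $\gamma\in G(K)$, we have
\begin{equation}\label{eq:transfer}
a_tg=\pi_t\,\kappa^v\,a_{t+t_1}k_x^{-1}\,\gamma\qquad(t\ge0),
\end{equation}
where $\pi_t\in P(K_v)$ and $\kappa^v\in G(\A^v)$ lie in compact sets independent of $c_0$. The $\pi_t$ map a fixed neighbourhood of $x_0$ into $U^-(K_v)x_0$. So there is a constant $t_2$ such that \eqref{eq:claim} applies to $\gamma^{-1}r$ whenever $d_Y(x,r)\le e^{-t-t_1-t_2}$. With Lemma~\ref{lem:dict}, this gives
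\[\log M_x(t+t_1+t_2)\ge(t+t_1)\ps{\chi}{Y}-f\bigl(c_0+t\,p_\fb(wY)\bigr)-O(1)\qquad(t\ge0).\]

For (i), take $\sigma=1$ and $x=kx_0$. Then $k^{-1}k_x\in P(K_v)$, so \eqref{eq:transfer} holds with $t_1=0$. As $f$ is positively homogeneous, (i) follows.

For (ii), take $c_0=c$. It remains to establish \eqref{eq:transfer}. By strong approximation and Mautner's lemma, $a$ acts ergodically on the finite measure space $G(\A)/G(K)$ \cite[Chapter~II]{ma}. Let $\Omega$ and $\Omega_U$ be fixed compact neighbourhoods of $1$ in $P^-(K_v)\times G(\A^v)$ and in $U(K_v)$. Then $\Omega\,\Omega_U\,g$ is a neighbourhood of $g$. So there is an integer $q\ge0$ such that $a^{-q}\Omega\,\Omega_U\,g$ meets $\Omega\,\Omega_U\,G(K)$. The sets $a^{-q}\Omega a^q$ are uniformly bounded. Hence
\[a^{-q}ug=\kappa\gamma,\]
with $u\in\Omega_U$, $\gamma\in G(K)$ and $\kappa$ in a fixed compact subset of $G(\A)$. Put $x=\kappa_v^{-1}x_0$, so that $\kappa_vk_x$ lies in a fixed compact subset of $P(K_v)$. Then \eqref{eq:transfer} holds with $t_1=q\tau_0$ and
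\[\pi_t=(a_tu^{-1}a_t^{-1})\,(a_{t+t_1}\kappa_vk_xa_{t+t_1}^{-1}).\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm4}}
The first assertion is Lemma~\ref{lem:low}(i) with $\fb=\{0\}$.

For the second, let $\fb$ be the fixed space of $w_0$. It is a flat, and $p_\fb=(1+w_0)/2$ on $\fa$. Take $w=1$. Since $\chi=-(|\chi|/|Y|)\,w_0Y$, we have
\[f(p_\fb Y)=\ps{\chi}{p_\fb Y}=\frac{\ps{\chi}{Y}-|\chi|\,|Y|}{2}.\]
Lemma~\ref{lem:low}(i) gives the result.\qed

\subsection{Proof of Theorem~\ref{thm5}}
After rescaling, $\chi=Y$. We call the elements of $W_vY$ \emph{vertices}, and those of $WY$ \emph{rational vertices}. Each of the following conditions implies the first assertion of the theorem.

\smallskip
(A) \emph{There are a flat $\fb$ and a vertex $z$ such that $p_\fb(z)=0$, while $p_\fb(z')\ne0$ for all rational vertices $z'$.}

Indeed, choose $c\in\fb$ such that all the $|\ps{z'}{c}|$ are at least $L+C$. Then $f(c)\le-L-C$, and Lemma~\ref{lem:low}(ii) applies.

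\smallskip
(B) \emph{There is a flat $\fb=\R\omega$ such that no rational vertex is orthogonal to $\omega$, and there is a vertex $z$ such that $\ps{z}{\omega}$ lies strictly between the largest negative and the smallest positive value of $\ps{\cdot}{\omega}$ on the rational vertices.}

Indeed, if $\ps{z}{\omega}=0$, then (A) holds. Otherwise $f(p_\fb(z))<0$, and Lemma~\ref{lem:low}(i) provides a point with $\liminf t^{-1}\log M_x(t)>\ps{\chi}{Y}$.

\smallskip
The system $\Phi_v$ is irreducible and $0\ne\fa\ne\fa_v$. So some root $\tilde\alpha\in\Phi_v$ is neither in $\fa$ nor orthogonal to $\fa$. Its projection $\alpha$ belongs to $\Phi$, and $\theta=|\alpha|^2/|\tilde\alpha|^2$ lies in $(0,1)$. If $z_0$ is a rational vertex, the vertex $s_{\tilde\alpha}z_0$ projects to $z_0+\theta(s_\alpha z_0-z_0)$. We may exchange $z_0$ and $s_\alpha z_0$, and we may conjugate by $W$. Consequently, for every $\alpha'\in W\alpha$ and every rational vertex $z_0$, the points
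\begin{equation}\label{eq:seg}
z_0+\theta\,(s_{\alpha'}z_0-z_0)\qquad\text{and}\qquad z_0+(1-\theta)(s_{\alpha'}z_0-z_0)
\end{equation}
are projections of vertices onto $\fa$.

The group $G$ is not split over $K$. By Tits' tables \cite{ti}, $\Phi$ is therefore of type $A_n$, $B_n$, $C_n$, $BC_n$, $G_2$ or $F_4$. We use the standard coordinates $\varepsilon_i$, and we rescale $Y$ freely.

\smallskip
\emph{Type $A_n$.} Take $\omega=\varpi_1$. Its values on the rational vertices are $q$ and $q-1$, where $q=1-j/(n+1)$. All roots are conjugate, and some reflection exchanges these two values. By \eqref{eq:seg}, the values $q-\theta$ and $q-1+\theta$ are taken on vertices, so (B) holds. They both vanish only if $q=1/2$. This also proves the last assertion of the theorem.

\smallskip
\emph{Type $G_2$.} The vector $Y$ is proportional to a root. Take $\omega=Y/|Y|^2$, whose values on the rational vertices are $\pm1$ and $\pm1/2$. If a conjugate of $\alpha$ is proportional to $Y$, its reflection carries the value $1/2$ to $-1/2$. Otherwise, the reflection in some conjugate of $\alpha$ carries the value $1$ to $-1/2$, and one of the points \eqref{eq:seg} has its value in $(-1/2,1/4]$. In both cases (B) holds.

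\smallskip
\emph{Types $B_n$, $C_n$, $BC_n$, with $j=n$ or $j$ odd.} The rational vertices are the vectors with $j$ coordinates equal to $\pm1$ and the others zero. The root $\alpha$ is conjugate to a multiple of $\varepsilon_1$, or to $\varepsilon_1+\varepsilon_n$ with $n\ge2$. If $j=n$, take $\omega=\varepsilon_1$ and $z_0=(1,\dots,1)$. If $j<n$ is odd, take $\omega=\varepsilon_1+\dots+\varepsilon_n$, and take $z_0$ with first coordinate $1$, last coordinate $0$ and $\ps{z_0}{\omega}=1$. In both cases $\omega$ takes odd values on the rational vertices, and either reflection carries $z_0$ to a vertex of value $-1$. So (B) holds.

\smallskip
\emph{Types $B_n$, $C_n$, $BC_n$, with $j<n$ even and $G$ classical.} It is enough to find a vertex whose projection onto $\fa$ has fewer than $j$ non-zero coordinates. Then (A) holds, with $\fb$ defined by the vanishing of those coordinates.

Up to isogeny, $G$ is the special unitary group of a hermitian or skew-hermitian form of Witt index $n$ over a division algebra $\mathcal D$ with involution. Let $K'$ be the centre of $\mathcal D$. There are two cases.

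Suppose first that $K'\otimes K_v$ is a field. Then $\mathcal D\otimes K_v=\mathrm M_d(\Delta)$ for a division algebra $\Delta$. By Morita equivalence, $\fa_v$ has $nd+b$ standard coordinates, where $d\ge2$ or $b\ge1$. They form $n$ blocks of size $d$, together with $b$ extra coordinates. The projection onto $\fa$ takes the mean over each block and forgets the extra coordinates. Since $j<n$, the vertices are all the vectors with $jd$ entries equal to $\pm1$ and the others zero.
\begin{itemize}
\item If $d=1$, we put one of these entries in an extra coordinate.
\item If $d\ge2$, we fill $j-2$ blocks with ones and distribute $d$ pairs $(1,-1)$ among three other blocks. This is possible because $3\lfloor d/2\rfloor\ge d$ and $n\ge j+1$.
\end{itemize}

Suppose next that $K'\otimes K_v=K_v\times K_v$. Then $G$ is of inner type $A$ over $K_v$, and $W_v$ consists of all permutations of the coordinates. There are $2n$ blocks $I_i^\pm$ of equal size, and possibly extra coordinates. The $i$th coordinate of the projection is half the difference of the means over $I_i^+$ and $I_i^-$. The vector $Y$ equals $\pm1$ on $I_i^\pm$ for $i\le j$, and $0$ elsewhere. Exchanging $I_1^-$ and $I_2^+$ gives a vertex whose projection has $j-2$ non-zero coordinates.

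\smallskip
\emph{The remaining cases.} By \cite{ti}, either $G$ is of type $E_7$, $\Phi$ is of type $C_3$ and $j=2$, or $G$ is of type $E_6$, $E_7$ or $E_8$ and $\Phi$ is of type $F_4$. In these cases the long roots of $\Phi$ have multiplicity one and are absolute roots. Normalize their squared length to $2$, so that the short roots have squared length $1$. Since $|\alpha|^2<|\tilde\alpha|^2\le2$, the root $\alpha$ is short. The irreducible system $\Phi_v$ contains roots of squared length $2$, so $2/|\tilde\alpha|^2$ is an integer. Hence $|\tilde\alpha|^2=2$ and $\theta=1/2$. Thus the projection of a rational vertex onto the hyperplane orthogonal to a short root is the projection of a vertex onto $\fa$.

In type $C_3$ we take $z_0=\alpha=\varepsilon_1+\varepsilon_2$. The projection is $0$, and (A) holds with $\fb=\fa$.

In type $F_4$ we take $\alpha=\varepsilon_1$. According to $j$, some rational vertex is proportional to
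\[(1,0,0,0),\qquad(1,1,0,0),\qquad(1,1,1,0)\qquad\text{or}\qquad(2,1,1,0).\]
The projections are proportional to $0$, $\varepsilon_2$, $\varepsilon_2+\varepsilon_3$ and $\varepsilon_2+\varepsilon_3$ respectively. Let $\fb$ be the orthogonal complement of this projection, which is a flat. No rational vertex is orthogonal to $\fb$. This is clear in the first case. In the second case the rational vertices are proportional to long roots, while $\varepsilon_2$ is short. In the last two cases they are not proportional to any root. So (A) holds.\qed

\subsection{}
It remains to deduce Theorem~\ref{thm1}. Take $K=\Q$ and $v=\infty$. The graph of a symmetric matrix is a Lagrangian subspace of $\R^{2n}$. The graph of an orthogonal matrix is a maximal isotropic subspace for the form $|y|^2-|y'|^2$, and every such subspace is a graph. The groups $\mathrm{Sp}_{2n}$ and $\mathrm{Spin}(n,n)$ are split over $\Q$.

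In both cases $U$ is abelian, $Y=(1/2,\dots,1/2)$, and the Pl\"ucker height has weight $\chi=(1,\dots,1)$. Thus $\ps{\chi}{Y}=n/2$. For bounded $R$, the height of the graph is comparable to its covolume $\Sigma(R)\det(\mathrm I+{}^{\mathrm t}RR)^{1/2}$, hence to $\Sigma(R)$. The distance between graphs is comparable to $\Vert A-R\Vert$.

In the symmetric case we reduce to bounded $A$ by subtracting an integral symmetric matrix, which does not change $\Sigma$. Theorem~\ref{thm3}(i) now gives the approximations. Theorem~\ref{thm4} gives the optimality, after moving the point by an element of $G(\Q)$ so that it is a graph.

Finally, let $G=\mathrm{SL}_3(\mathcal D)$, where $\mathcal D$ is an indefinite quaternion division algebra over $\Q$, and let $X$ be the projective plane over $\mathcal D$. In the type $A_2$ computation above we have $q=|Y|^2=2/3$ and $\theta=1/2$, which gives $f(p_\fb(z))=-1/12$. So some real point has exponent at most $8\beta/9$, whereas almost every point has exponent $\beta$. When the ranks differ, we do not know how to list all the varieties which, like quadrics, still satisfy Dirichlet's theorem with a constant depending on the point.

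\end{document}
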